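\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,array}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bP}{\mathbb P}
\newcommand{\bC}{\mathbb C}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bA}{\mathbb A}
\newcommand{\bF}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\sX}{\mathscr X}
\newcommand{\sY}{\mathscr Y}
\newcommand{\sM}{\mathscr M}
\newcommand{\sU}{\mathscr U}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\hvol}{\widehat{\operatorname{vol}}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Spec}{Spec}
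\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Fut}{Fut}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\title[K-stability of Mukai manifolds of higher Picard rank]{K-stability of Mukai manifolds of higher Picard rank and nets of quadric surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Divisors of bidegree $(1,2)$ in $\bP^2\times\bP^3$ form a six-dimensional family of Fano fourfolds of index two. We prove that their K-moduli space is the GIT moduli space of nets of quadric surfaces. In particular, all smooth members are K-stable. We then solve the Calabi problem for Fano manifolds of coindex three, dimension at least four and Picard rank at least two: all of them are K\"ahler--Einstein, with exactly five exceptions.
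\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Fano manifold carries a K\"ahler--Einstein metric exactly when it is K-polystable, and the K-polystable Fano varieties of given dimension and volume are the points of a projective \emph{K-moduli space}; see \cite{Xu25}. Two concrete questions therefore arise for each deformation family. The \emph{Calabi problem} asks which smooth members are K-polystable. The moduli problem asks for all their K-semistable limits.

Both questions have been studied intensively for threefolds (see \cite{ACC23}). In higher dimension the natural counterparts of Fano threefolds are the \emph{Mukai manifolds}, that is, the Fano $n$-folds $X$ with $-K_X\sim(n-2)L$ for an ample line bundle $L$. Those of dimension at least four and Picard rank at least two form eighteen families of fourfolds, together with three fivefolds and one sixfold. Most of them are products or double covers, or have an infinite automorphism group. The exception is family No.~5 in Table~\ref{tab}, which consists of the smooth divisors
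\[
 X=\{\lambda_0Q_0(x)+\lambda_1Q_1(x)+\lambda_2Q_2(x)=0\}\ \subseteq\ \bP^2_\lambda\times\bP^3_x
\]
attached to nets of quadric surfaces $\langle Q_0,Q_1,Q_2\rangle$.

We treat this family by the moduli continuity method. It has three steps in our situation.
\begin{enumerate}
\item Find one K-polystable member. We use the net invariant under Klein's simple group.
\item Show that every K-semistable limit is still a divisor of bidegree $(1,2)$.
\item Compare the two compact moduli spaces by means of the CM line bundle.
\end{enumerate}
Most of the work lies in the second step, because the limits of the two hyperplane classes are not known in advance to be $\bQ$-Cartier. Its outcome is our first result.

\begin{theorem}\label{thm:main1}
Let $\sM^K_5$ be the K-moduli stack of family No.~5, and let $\overline M^K_5$ be its good moduli space.
\begin{enumerate}
\item Every K-semistable Fano variety in $\sM^K_5$ is isomorphic to a divisor of bidegree $(1,2)$ in $\bP^2\times\bP^3$.
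\item The stack $\sM^K_5$ is a smooth connected component of the K-moduli stack of Fano fourfolds of volume $256$.
\end{enumerate}
\end{theorem}

The group $G=\PGL(3)\times\PGL(4)$ acts on the space $\mathbf P=|\cO_{\bP^2\times\bP^3}(1,2)|\simeq\bP^{29}$ of all such divisors. Our second result says that this action detects K-stability.

\begin{theorem}\label{thm:main2}
A divisor $X\in\mathbf P$ is a K-(semi/poly)stable Fano variety if and only if it is GIT (semi/poly)stable. There are isomorphisms
\[
 \sM^K_5\ \simeq\ [\mathbf P^{\rm ss}/G],\qquad \overline M^K_5\ \simeq\ \mathbf P^{\rm ss}/\!\!/G .
\]
Moreover, every smooth divisor of bidegree $(1,2)$ in $\bP^2\times\bP^3$ is K-stable.
\end{theorem}

Nets with smooth discriminant correspond to smooth plane quartics with an even theta characteristic \cite[Chapters 4 and 6]{Dol12}. Thus $\overline M^K_5$ compactifies the moduli space of non-hyperelliptic even spin curves of genus three.

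Once family No.~5 is understood, we can answer the Calabi problem for every member of every family.

\begin{theorem}\label{thm:main3}
Let $X$ be a Mukai manifold of dimension at least four and Picard rank at least two. Then $X$ admits a K\"ahler--Einstein metric if and only if it is none of
\[
 \bP^1\times\Bl_{\rm point}\bP^3,\quad \Bl_{\rm line}Q^4,\quad \bP_{Q^3}(\cO\oplus\cO(1)),\quad
 \bP_{\bP^3}(\cO\oplus\cO(2)),\quad \Bl_{\rm line}\bP^5 .
\]
These five manifolds are K-unstable.
\end{theorem}

One input of our proofs is a recent preprint: the gap theorem for local volumes in dimension four \cite{OAI26}. It is stated as Theorem~\ref{thm:local}(4) and is applied once, in Lemma~\ref{lem:cartier}.

\subsection*{Prior and related works}

The moduli continuity method goes back to \cite{MM93,OSS16}. In dimension four it has produced the K-moduli spaces of intersections of two quadrics \cite{SS17} and of cubics \cite{Liu22}, both of index three and Picard rank one. Our use of local volumes follows \cite{LX19,Liu22}. The technique of studying limits of line bundles on K3 sections was used for threefolds of Picard rank two by Liu--Zhao \cite{LZ24} and Zhao \cite{Zha24}. Estimates of $S$-invariants through the moving part of a limiting linear system, like the one in Proposition~\ref{prop:lct}, also appear in \cite{LX26}.

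The GIT of nets of quadric surfaces is studied in \cite{Wal78,HPZ26}, and Klein's group was applied to the K-stability of a related threefold in \cite{CLMP24}. Several cases of Theorem~\ref{thm:main3} are known or follow quickly from known criteria. Products reduce to threefolds, the spherical cases fall under Delcroix's work \cite{Del20,Del22}, and families No.~4 and No.~7 are short applications of \cite{CDF24,ZZ22} and \cite{Sus13}. We include arguments for completeness. To our knowledge, the results for families No.~5 and No.~8 are new.

\subsection*{Outline of the paper}

Section~\ref{sec:prelim} collects what we need about K3 surfaces, Mukai manifolds and K-stability. In Section~\ref{sec:klein} we exhibit a K-polystable member of family No.~5, and in Section~\ref{sec:limits} we determine the K-semistable limits of this family. Section~\ref{sec:moduli} contains the comparison with GIT and the proofs of Theorems~\ref{thm:main1} and~\ref{thm:main2}. The other families are treated in Section~\ref{sec:others}, and Section~\ref{sec:further} lists some open problems.

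\section{Preliminaries}\label{sec:prelim}

All varieties are defined over $\bC$.

\subsection{K3 surfaces}

\begin{theorem}[\cite{May72,SD74}]\label{thm:k3}
Let $M$ be a nef and big divisor on a smooth K3 surface, with $M^2=2g-2$. Then $h^0(M)=g+1$, and one of the following holds.
\begin{enumerate}
\item The system $|M|$ is base-point-free.
\item We have $|M|=|gE|+R$, where $|E|$ is an elliptic pencil and the fixed part $R$ is a smooth rational curve with $E\cdot R=1$.
\end{enumerate}
\end{theorem}

\subsection{Geometry of Mukai manifolds}

\begin{theorem}[{\cite{Muk89,Wis90,Wis91}, see also \cite[Chapter 12]{IP99}}]\label{thm:class}
A Mukai manifold of dimension at least four and Picard rank at least two is one of the fourfolds in Table~\ref{tab}, or one of
$\bP^2\times Q^3$, $\bP(T_{\bP^3})$, $\Bl_{\rm line}\bP^5$, $\bP^3\times\bP^3$.
\end{theorem}

\begin{table}[ht]
\begin{tabular}{c|l}
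No. & Description\\ \hline
1, 2, 3, 6, 9 & $\bP^1\times V_d$, with $V_d$ a del Pezzo threefold of degree $d=1,\dots,5$\\
4 & double cover of $\bP^2\times\bP^2$ branched in bidegree $(2,2)$\\
5 & divisor of bidegree $(1,2)$ in $\bP^2\times\bP^3$\\
7 & intersection of two divisors of bidegree $(1,1)$ in $\bP^3\times\bP^3$\\
8 & divisor of bidegree $(1,1)$ in $\bP^2\times Q^3$\\
10 & blow-up of $Q^4$ along a conic whose plane is not in $Q^4$\\
11 & the complete flag manifold of ${\rm Sp}(4)$\\
12 & $\Bl_{\rm line}Q^4$\\
13, 15 & $\bP_{Q^3}(\cO\oplus\cO(1))$, \ $\bP_{\bP^3}(\cO\oplus\cO(2))$\\
14, 16, 18 & $\bP^1\times\bP^3$, \ $\bP^1\times\bP(T_{\bP^2})$, \ $(\bP^1)^4$\\
17 & $\bP^1\times\Bl_{\rm point}\bP^3$
\end{tabular}
\medskip
\caption{Fano fourfolds of index two and Picard rank at least two.}\label{tab}
\end{table}

Let $h_1,h_2$ be the hyperplane classes of $\bP^2$ and $\bP^3$. On a member $X$ of family No.~5 we have $-K_X\sim 2L$ with $L=h_1+h_2$, and
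\begin{equation}\label{eq:numbers}
 (ah_1+bh_2)^4=4ab^3+12a^2b^2,\qquad L^4=16,\qquad L^3\cdot h_1=7,\qquad L^3\cdot h_2=9 .
\end{equation}
A point $(\lambda,x)$ is singular on $\{\sum\lambda_iQ_i=0\}$ exactly when all $Q_i(x)$ vanish and $\sum\lambda_i\,dQ_i(x)=0$. Hence this divisor is smooth if and only if $Q_0,Q_1,Q_2$ meet transversally in eight points.

For singular Fano varieties we use Ambro's theorem on ladders.

\begin{theorem}[\cite{Amb99}]\label{thm:ambro}
Let $X$ be a klt projective $n$-fold and $L$ an ample Cartier divisor with $-K_X\sim rL$, where $r>\max\{0,n-3\}$. Then $|L|\ne\emptyset$, and $(X,V)$ is plt for a general $V\in|L|$.
\end{theorem}

\subsection{K-stability and K-moduli spaces}

A \emph{$\bQ$-Fano variety} is a klt projective variety $X$ with $-K_X$ ample. It is rationally connected \cite{Zha06}. For a prime divisor $E$ on a birational model $\mu\colon Y\to X$, let $A_X(E)$ be the log discrepancy, and put
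\[
 S_X(E)=\frac1{(-K_X)^n}\int_0^\infty\vol(-\mu^*K_X-tE)\,dt,\qquad \beta_X(E)=A_X(E)-S_X(E),
\]
where $n=\dim X$. By the criterion of Fujita and Li, $X$ is K-semistable if and only if $\beta_X(E)\geq0$ for all $E$. K-semistability is open in $\bQ$-Gorenstein families. The K-semistable $\bQ$-Fano varieties of dimension $n$ and volume $v$ form an Artin stack $\sM^K_{n,v}$ of finite type. It has a projective good moduli space, whose points are the K-polystable ones. We refer to \cite{Xu25} for these results and for the definitions by test configurations.

\begin{theorem}[\cite{DS16,Zhu21}]\label{thm:equiv}
Let $X$ be a Fano manifold and $\Gamma\subseteq\Aut(X)$ a reductive subgroup. Suppose that $\beta_X(E)>0$ for every $\Gamma$-invariant prime divisor $E$ over $X$ which comes from a special test configuration. Then $X$ is K-polystable.
\end{theorem}

The central fiber of a non-trivial special test configuration is a $\bQ$-Fano variety birational to $E\times\bP^1$. So the divisors in Theorem~\ref{thm:equiv}, and their centers on $X$, are rationally connected.

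We write $\hvol(p,X)$ for the local volume of a klt singularity.

\begin{theorem}\label{thm:local}
Let $p$ be a closed point of a klt fourfold $X$.
\begin{enumerate}
\item \textup{\cite{Liu18}} If $X$ is a K-semistable $\bQ$-Fano variety, then $\hvol(p,X)\geq(4/5)^4(-K_X)^4$.
\item \textup{\cite{Liu18}} We have $\hvol(p,X)\le\lct(X;\fm_p)^4\cdot\mult_pX$.
\item \textup{\cite{XZ21}} If $(y\in Y)\to(p\in X)$ is a Galois cover of germs of degree $m$ which is \'etale in codimension one, then $\hvol(y,Y)=m\cdot\hvol(p,X)$.
\item \textup{\cite{OAI26}} If $p$ is a singular point, then $\hvol(p,X)\le162$.
\end{enumerate}
\end{theorem}

The following standard fact will be combined with Theorem~\ref{thm:local}(2).

\begin{lemma}\label{lem:mult}
Let $y\in Y$ be a Gorenstein klt singularity of dimension $n\ge3$. If $\lct(Y;\fm_y)>n-2$, then $\mult_yY\le2$.
\end{lemma}

\begin{proof}
Let $F$ be the intersection of $n-2$ general hyperplane sections through $y$. It is Gorenstein, and it is normal away from $y$ by Bertini's theorem, so it is normal. Take a log resolution of $(Y,\fm_y)$ with exceptional divisors $E_i$. The strict transforms of the hyperplane sections are general members of a base-point-free system, and their intersection is a log resolution of $F$. By adjunction its discrepancies are among the numbers $A_Y(E_i)-1-(n-2)\ord_{E_i}(\fm_y)>-1$. Thus $F$ is Du Val or smooth, and $\mult_yY\le\mult_yF\le2$.
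\end{proof}

\section{The Klein net}\label{sec:klein}

Let $\Gamma=\PSL(2,\bF_7)$. It acts on $\bP^3$ through a faithful irreducible four-dimensional representation of $\SL(2,\bF_7)$. This action preserves a net of quadrics whose discriminant is the Klein quartic and whose base locus consists of eight distinct points \cite{Edg47}. The net defines a smooth member $X_\Gamma$ of family No.~5 with an action of $\Gamma$.

\begin{prop}\label{prop:klein}
The fourfold $X_\Gamma$ is K-polystable.
\end{prop}

\begin{proof}
Let $E$ be a divisor as in Theorem~\ref{thm:equiv}, and let $Z$ be its center. Then $Z$ is $\Gamma$-invariant and rationally connected.

Choose a subgroup $N\simeq(\bZ/2)^2$ of $\Gamma$. Its preimage in $\SL(2,\bF_7)$ is a quaternion group, whose commutator $-1$ acts on $\bC^4$ as $-1$. Hence $N$ fixes no point of $\bP^3$, and no point of $X_\Gamma$. Since $\Gamma$ is simple, it follows that $\dim Z>0$ and that $\Gamma$ acts faithfully on $Z$. As $\Gamma$ does not embed in $\PGL(2)$, the variety $Z$ is not a curve.

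Suppose that $Z$ is a surface. It is rational, so it is $\Gamma$-birational either to $\bP^2$ or to the double plane $\{w^2=f_4(u)\}\subseteq\bP(1,1,1,2)$ branched along the Klein quartic \cite{DI09}. In both models $\Gamma$ acts linearly on $u\in\bC^3$, and it fixes $w$. A common eigenvector of $N$ has eigenvalues $\pm1$, so it gives an $N$-fixed point on either surface. If a finite abelian group fixes a smooth point of a variety, then it has a fixed point on every proper variety receiving an equivariant rational map from it \cite[Proposition A.2]{RY00}. Thus $N$ fixes a point of $Z$, a contradiction.

So $E=Z$ is a divisor on $X_\Gamma$. The Picard group is $\bZ h_1\oplus\bZ h_2$, and $h_1,h_2$ are nef but not big. Therefore $E\sim ah_1+bh_2$ with integers $a,b\ge0$, not both zero. By \eqref{eq:numbers},
\[
 S_{X_\Gamma}(E)\le\frac1{256}\max\Big\{\int_0^2(32s+48s^2)\,ds,\ \int_0^2(8s^3+48s^2)\,ds\Big\}=\frac34 .
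\]
Hence $\beta_{X_\Gamma}(E)>0$.
\end{proof}

\begin{defn}
We let $\sM^K_5$ be the closure in $\sM^K_{4,256}$, with reduced structure, of the locus of K-semistable smooth members of family No.~5. It is non-empty by Proposition~\ref{prop:klein}.
\end{defn}

\section{K-semistable limits of a one-parameter family}\label{sec:limits}

This section is devoted to the following statement.

\begin{theorem}\label{thm:limit}
Let $\pi\colon\sX\to T$ be a $\bQ$-Gorenstein family of $\bQ$-Fano varieties over a smooth pointed curve $0\in T$. Assume that the fibers over $T\setminus\{0\}$ are smooth members of family No.~5 and that $X=\sX_0$ is K-semistable. Then $X$ is isomorphic to a divisor of bidegree $(1,2)$ in $\bP^2\times\bP^3$.
\end{theorem}

After a finite base change and shrinking $T$, the classes $h_1,h_2$ are represented by effective relative divisors over $T\setminus\{0\}$. Let $\cA_1,\cA_2$ be their closures in $\sX$, and put $\cL=\cA_1+\cA_2$. As $X$ is a prime divisor, we may shrink $T$ further so that $-K_\sX\sim2\cL$. In particular $\cL$ is $\bQ$-Cartier. The total space is smooth along the smooth locus of $X$, so these divisors restrict to Weil divisors $A_1$, $A_2$ and $L=A_1+A_2$ on $X$.

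The sheaf $\cO_\sX(\cA_i)$ is reflexive. Its restriction to $X$ is therefore torsion-free and embeds in $\cO_X(A_i)$. Taking the fiber of $\pi_*\cO_\sX(\cA_i)$ at $0$, we obtain subspaces
\[
 U_1\subseteq H^0(X,A_1),\quad U_2\subseteq H^0(X,A_2),\qquad \dim U_1=3,\quad\dim U_2=4 .
\]
They define rational maps $f_1\colon X\dashrightarrow\bP^2$ and $f_2\colon X\dashrightarrow\bP^3$ with non-degenerate images. We will show that the multiplication map
\[
 m\colon U_1\otimes U_2\longrightarrow H^0(X,L)
\]
is an isomorphism and that $L$ is very ample.

\subsection{Volume comparison and ladders}

By Theorem~\ref{thm:local}(1), every closed point $p\in X$ satisfies
\begin{equation}\label{eq:104}
 \hvol(p,X)\ \geq\ (4/5)^4\cdot256\ >\ 104 .
\end{equation}

\begin{lemma}\label{lem:cartier}
The divisor $\cL$ is Cartier. In particular, $X$ is Gorenstein canonical.
\end{lemma}

\begin{proof}
Suppose that $\cL$ has Cartier index $k\ge2$ at $p\in X$. Near $p$, form the index one cover $\sY=\Spec\bigoplus_{i=0}^{k-1}\cO_\sX(i\cL)$. It has a single point $y$ over $p$. The variety $\sX$ is klt by inversion of adjunction, so $\sY$ is Cohen--Macaulay \cite[Corollary 5.25]{KM98}. Its central fiber $Y$ is then Cohen--Macaulay and \'etale over the smooth locus of $X$, hence normal.

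Theorem~\ref{thm:local}(3) and \eqref{eq:104} give $\hvol(y,Y)>208$. By Theorem~\ref{thm:local}(4), $Y$ is smooth at $y$, so $\sY\to T$ is smooth at $y$. The group $\mu_k$ acts on $\sY$ over $T$ and fixes $y$. Its fixed locus is therefore smooth over $T$ at $y$ and meets the nearby fibers. But the action on those fibers is free, since $\cL$ is Cartier there. This is a contradiction.
\end{proof}

We call $L^3\cdot D$ the \emph{degree} of a Weil divisor $D$ on $X$. Specializing \eqref{eq:numbers}, we find that $L$, $A_1$, $A_2$ have degrees $16$, $7$, $9$.

Choose a general $V\in|L|$ and a general $S\in|L|_V|$. By Theorem~\ref{thm:ambro} and adjunction, $V$ is a Gorenstein canonical threefold with $-K_V\sim L|_V$, and $S$ is a K3 surface with Du Val singularities. By Kawamata--Viehweg vanishing and duality, $H^1(kL)=0$ for every $k\in\bZ$ on each of $X$, $V$ and $S$. Consequently sections of $kL$ lift from $S$ to $X$, and
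\[
 h^0(S,L)=10,\qquad h^0(V,L)=11,\qquad h^0(X,L)=12 .
\]
Since $V$ and $S$ are normal and Cartier in $X$ and $V$ respectively, Weil divisors can be restricted to them, and this preserves degrees. Both $V$ and $S$ have degree $16>9$. Hence
\begin{equation}\label{eq:inj}
 \text{no non-zero section in $U_1$ or $U_2$ vanishes identically on $S$.}
\end{equation}

\begin{lemma}\label{lem:bpf}
The linear system $|L|$ is base-point-free.
\end{lemma}

\begin{proof}
It suffices to prove this on $S$. If it fails, then on the minimal resolution of $S$ we have $|L|=|9E|+R$ as in Theorem~\ref{thm:k3}, with $L\cdot E=1$ and $L\cdot R=7$.

A ratio of two sections in $U_i$ is also a ratio of two sections of $L$. On $S$ it is therefore a function on the base of the elliptic pencil. Let $s_i\in U_i$ be general. By \eqref{eq:inj}, the divisor of $s_1|_S$ contains at least two fibers of the pencil, and that of $s_2|_S$ contains at least three. One of these two divisors also contains $R$, because their sum belongs to $|L|$. Comparing degrees gives $7\ge2+7$ or $9\geq3+7$, and both are false.
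\end{proof}

\begin{lemma}\label{lem:pencil}
The images of $f_1$ and $f_2$ have dimension at least two.
\end{lemma}

\begin{proof}
We first claim that a member $D$ of a pencil without fixed components on $X$ has degree $d\geq4$. Vanishing along one general member imposes at most $dk^3/6+O(k^2)$ conditions on $H^0(X,kL)$. Imposing this for about $uk$ distinct general members gives $\vol(L-uD)\ge16-4du$. Since $-K_X\sim2L$, a prime component $D_0$ of $D$ satisfies
\[
 1\ \geq\ S_X(D_0)\ =\ \frac18\int_0^\infty\vol(L-uD_0)\,du\ \geq\ \frac18\int_0^{4/d}(16-4du)\,du\ =\ \frac4d .
\]
This proves the claim.

If the image of $f_i$ is a curve, then it is rational and has degree at least $i+1$. Its normalization gives a pencil as above such that $A_i-(i+1)D$ is linearly equivalent to an effective divisor. Then $7\ge2\cdot4$ or $9\geq3\cdot4$, which is absurd.
\end{proof}

\subsection{The two linear systems on a K3 section}

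Let $\fb\subseteq\cO_X$ be the base ideal of the linear subsystem of $|L|$ given by the image of $m$. Choose a projective crepant birational morphism $\rho\colon X'\to X$ with $X'$ terminal \cite{BCHM10}. Let $M_i$ be the linear system without fixed divisors on $X'$ which defines $f_i$. Then
\[
 \rho^*L\sim M_1+M_2+N,
\]
where $N\geq0$ is the divisorial part of $\fb\cdot\cO_{X'}$.

The singular locus of $X'$ has dimension at most one. By Lemma~\ref{lem:bpf} and Bertini's theorem, $S'=\rho^{-1}(S)$ is a smooth K3 surface, and it meets the base loci of $M_1$ and $M_2$ in at most finitely many points. We keep the letters $L$, $M_1$, $M_2$ for the restrictions to $S'$.

\begin{lemma}\label{lem:squares}
On $S'$ we have $M_1^2=2$ and $M_2^2=4$. Moreover, $|M_i|$ is base-point-free on $S'$ and $H^0(S',M_i)=U_i$.
\end{lemma}

\begin{proof}
The restricted systems have no fixed curves, so $M_1$ and $M_2$ are nef. They are big by Lemma~\ref{lem:pencil}, as $S$ is a general complete intersection of ample base-point-free divisors. We have $L\cdot M_1\le7$ and $L\cdot M_2\le9$. The Hodge index theorem gives $M_1^2\le49/16$ and $M_2^2\le81/16$, so $M_1^2\le2$ and $M_2^2\le4$ by parity. On the other hand, $h^0(S',M_i)=M_i^2/2+2$ is at least $\dim U_i$ by \eqref{eq:inj}. Thus equality holds throughout. Base-point-freeness follows from Theorem~\ref{thm:k3}.
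\end{proof}

\begin{prop}\label{prop:lct}
We have $\lct(X;\fb)>1$. Consequently $N=0$, and on $S'$ we have $L\sim M_1+M_2$ and $M_1\cdot M_2=5$.
\end{prop}

\begin{proof}
Let $E$ be a prime divisor over $X$ with $e=\ord_E(\fb)>0$. Take a resolution which contains $E$ and on which $\fb$ becomes invertible, and let $P$ be the moving part of the image of $m$ there. For $0\le u\le1$, the class $L-ueE$ is the sum of the nef class $(1-u)L+uP$ and an effective class. Hence
\[
 S_X(E)\ \geq\ \frac e8\int_0^1\big((1-u)L+uP\big)^4\,du\ =\ \frac e{40}\sum_{j=0}^4L^{4-j}\cdot P^j .
\]
By Lemma~\ref{lem:squares}, the terms with $j=1,2$ are the numbers $L\cdot(M_1+M_2)$ and $(M_1+M_2)^2$ computed on $S'$. The Hodge index theorem gives
\[
 L\cdot M_1\geq6,\qquad L\cdot M_2\geq8,\qquad M_1\cdot M_2\geq3 .
\]
So the sum is at least $16+14+12=42$, and K-semistability yields $A_X(E)\geq\frac{42}{40}e$. Thus $\lct(X;\fb)\geq\frac{21}{20}$.

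Every prime divisor on $X'$ has log discrepancy one over $X$. It follows that $N=0$. Finally, $16=(M_1+M_2)^2$ gives $M_1\cdot M_2=5$.
\end{proof}

\begin{lemma}\label{lem:surj}
The following hold.
\begin{enumerate}
\item The divisor $L$ is very ample on $X$.
\item We have $H^0(S',M_2-M_1)=0$.
\item The map $U_1\otimes U_2\to H^0(S',L)$ is surjective. In particular, $\dim\ker m\le2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A general curve $C\in|L|_S|$ is smooth of genus $9$, with $K_C\sim L|_C$. The line bundle $M_1|_C$ is special, base-point-free and of degree $7$. On a hyperelliptic curve, a special base-point-free line bundle has even degree. So $C$ is not hyperelliptic, and its canonical ring is generated in degree one. This ring is the quotient of $\bigoplus_kH^0(X,kL)$ by three elements of degree one. Hence the latter ring is generated in degree one too.

(2) The divisor $M_2$ is nef, and $M_2\cdot(M_2-M_1)=-1$.

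(3) Likewise $M_1\cdot(M_1-M_2)=-3$ and $M_1\cdot(2M_1-M_2)=-1$. By Serre duality,
\[
 H^2(S',M_2-M_1)=H^2(S',M_2-2M_1)=0 .
\]
As $(M_2-M_1)^2=-4$, Riemann--Roch and (2) give $H^1(S',M_2-M_1)=0$. Surjectivity now follows from the exact Koszul complex
\[
 0\to\cO_{S'}(M_2-2M_1)\to\cO_{S'}(M_2-M_1)^{\oplus3}\to U_1\otimes\cO_{S'}(M_2)\to\cO_{S'}(L)\to0 . \qedhere
\]
\end{proof}

\subsection{Realization as a divisor of bidegree \texorpdfstring{$(1,2)$}{(1,2)}}

From now on $X\subseteq\bP^{11}$ is embedded by $|L|$, and degrees in $\bP^2\times\bP^3$ refer to the Segre embedding. The map $f=(f_1,f_2)$ is then a linear projection of $X$. A non-zero element of $\ker m$ is a bilinear form vanishing on $f(X)$. It has rank at least two, since the images of $f_1$ and $f_2$ are non-degenerate. Its zero locus is therefore an irreducible fourfold of degree $10$.

Recall what happens when a projective variety $Y$ is projected from a point $p$. Either $Y$ is a cone with vertex $p$, or the projection has finite degree $k$ onto its image $Y'$, and
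\begin{equation}\label{eq:proj}
 \deg Y-\mult_pY=k\cdot\deg Y' .
\end{equation}
Here $\mult_pY=0$ if $p\notin Y$.

\begin{lemma}\label{lem:ker1}
We have $\dim\ker m\ne1$.
\end{lemma}

\begin{proof}
Otherwise $f$ is the projection from a point $p\in\bP^{11}$, and $f(X)$ lies in an irreducible fourfold of degree $10$.

Suppose that $X$ is a cone with vertex $p$. Then it is the cone over $V$, and $\fb=\fm_p$. As $-K_V\sim L|_V$, the exceptional divisor of the blow-up of $p$ has log discrepancy one. This contradicts Proposition~\ref{prop:lct}.

So \eqref{eq:proj} applies, and it forces $p\in X$ and $\mult_pX=6$. Lemma~\ref{lem:mult} gives $\lct(X;\fm_p)\le2$. By Theorem~\ref{thm:local}(2) we get $\hvol(p,X)\le2^4\cdot6=96$, which contradicts \eqref{eq:104}.
\end{proof}

\begin{lemma}\label{lem:ker2}
We have $\dim\ker m\ne2$.
\end{lemma}

\begin{proof}
Otherwise $\ker m$ defines a complete intersection $\Sigma\subseteq\bP^2\times\bP^3$ of dimension three and degree $10$. The fibers of $\Sigma\to\bP^2$ are linear spaces, and the general one is a line. Hence exactly one component $\Sigma_0$ dominates $\bP^2$. Since $f_1|_S$ is dominant, $\Sigma_0$ contains $f(X)$.

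We claim that $\deg\Sigma_0$ is $9$ or $10$. Write $[\Sigma_0]=ah_1^2+bh_1h_2+h_2^2$ with $a,b\geq0$, so that $\deg\Sigma_0=a+3b+3$. Let $\ell\subseteq\bP^2$ be a general line. Its preimage $F\subseteq\Sigma_0$ is an irreducible surface with $F\cdot h_2^2=b$. The image of $F$ in $\bP^3$ contains a line. It also contains the image of the curve in $|M_1|$ on $S'$ that lies over $\ell$, and this image spans $\bP^3$ by Lemma~\ref{lem:surj}(2). Thus $F$ maps onto a surface of degree at least two. So $b\ge2$, and the claim follows.

By Lemma~\ref{lem:surj}(3), the image of $m$ restricts to a ten-dimensional subspace of $H^0(V,L)$. So $f|_V$ is the projection of $V\subseteq\bP^{10}$ from a point $q$. Either $V$ is a cone with vertex $q$, or \eqref{eq:proj} applies with $Y'=\Sigma_0$. In both cases $q\in V$, and $\mult_qV\in\{6,7,16\}$. However, $\fb\cdot\cO_V=\fm_q$, and $V$ is a general member of a base-point-free system. Hence
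\[
 \lct(V;\fm_q)\geq\lct(X;\fb)>1
\]
by Proposition~\ref{prop:lct}. This contradicts Lemma~\ref{lem:mult}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
By Lemmas~\ref{lem:surj}, \ref{lem:ker1} and~\ref{lem:ker2}, the map $m$ is an injection between spaces of dimension $12$. Thus $f$ embeds $X$ as a divisor in $\bP^2\times\bP^3$. Its bidegree $(a,b)$ satisfies $4a+6b=16$, and $b\neq0$ by Lemma~\ref{lem:pencil}. Hence $(a,b)=(1,2)$.
\end{proof}

\section{K-moduli space of family No.~5}\label{sec:moduli}

\subsection{GIT of nets of quadric surfaces}

\begin{lemma}\label{lem:smoothGIT}
Every smooth divisor $X\in\mathbf P$ is GIT stable.
\end{lemma}

\begin{proof}
The singular divisors form a hypersurface in $\mathbf P$ \cite{WZ94}. So the smooth ones form an invariant affine open subset of $\mathbf P^{\rm ss}$, and it suffices to show that they all have finite stabilizers.

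The net of a smooth $X$ has eight base points. At most four of them lie on a plane, and at most two lie on a line. A projective transformation fixing all eight is diagonalizable, since they span $\bP^3$. If it were non-trivial, then its fixed locus would contain at most five of them. Moreover, an element of $G$ preserving $X$ is determined by its action on $\bP^3$. Hence the stabilizer of $X$ embeds in the symmetric group on eight letters.
\end{proof}

\subsection{Computation of the CM line bundle}

Let $\xi$ be the hyperplane class of $\mathbf P$. The universal divisor $\sU\subseteq\bP^2\times\bP^3\times\mathbf P$ has class $h_1+2h_2+\xi$. The projection $p\colon\sU\to\mathbf P$ is flat with Gorenstein fibers, and $-K_{\sU/\mathbf P}=2L-\xi$ is relatively ample. The CM line bundle is therefore
\begin{equation}\label{eq:cm}
 -p_*(2L-\xi)^5=(80\cdot16-32\cdot10)\,\xi=960\,\xi .
\end{equation}

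\begin{prop}\label{prop:KtoGIT}
If $X\in\mathbf P$ is a K-semistable (resp.\ K-polystable) $\bQ$-Fano variety, then it is GIT semistable (resp.\ polystable).
\end{prop}

\begin{proof}
A one-parameter subgroup of $G$ gives a test configuration $\sX\subseteq\bP^2\times\bP^3\times\bA^1$ of $X$. By \cite{PT09} and \eqref{eq:cm}, its Futaki invariant is a positive multiple of the Hilbert--Mumford weight. This proves the first assertion.

Let $X$ be K-polystable, and choose the subgroup so that $\sX_0$ is GIT polystable. Then $\Fut(\sX)=0$. If $\sX$ were singular in codimension one, then its normalization would have a strictly smaller Futaki invariant \cite[\S3]{BHJ17}, which is impossible. So the hypersurface $\sX$ is normal, and it is a product by K-polystability. Thus $\sX_0\simeq X$, and the two divisors lie in the same orbit by Lemma~\ref{lem:isom}(1) below.
\end{proof}

\subsection{Identification of the moduli spaces}

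\begin{lemma}\label{lem:isom}
Let $X,X'\in\mathbf P$ be $\bQ$-Fano varieties.
\begin{enumerate}
\item Every isomorphism $X\to X'$ is induced by a unique element of $G$.
\item The morphism from the germ of $\mathbf P$ at $X$ to the deformation functor of $X$ is smooth.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The Lefschetz hyperplane theorem and the vanishing $H^1(\cO_X)=H^2(\cO_X)=0$ give $\Pic X=\bZ h_1\oplus\bZ h_2$. The classes $h_1,h_2$ generate the nef cone and have different degrees, so every isomorphism preserves each of them. Their complete linear systems define the two projections, both of which are surjective. The assertion follows.

(2) As $H^1(\cO_X)=H^2(\cO_X)=0$, the line bundles $h_i$ extend uniquely to any infinitesimal deformation. Their sections extend because $H^1(X,h_i)=0$. So an embedding in $\bP^2\times\bP^3$ lifts along every small extension of Artin rings. The image of the lift is a flat family of divisors of bidegree $(1,2)$.
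\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main1} and~\ref{thm:main2}]
Let $\mathbf P^K\subseteq\mathbf P$ be the locus of K-semistable $\bQ$-Fano varieties. It is open and $G$-invariant, and it is non-empty by Proposition~\ref{prop:klein}. Consider the natural morphism $[\mathbf P^K/G]\to\sM^K_{4,256}$. By Lemma~\ref{lem:isom} it is smooth, injective on points and bijective on automorphism groups. Hence it is an open immersion.

Smooth members of family No.~5 are dense in its image, so the image is closed by Theorem~\ref{thm:limit}. Thus $\sM^K_5\simeq[\mathbf P^K/G]$ is a smooth connected component of $\sM^K_{4,256}$. This proves Theorem~\ref{thm:main1}.

By Proposition~\ref{prop:KtoGIT} we have $\mathbf P^K\subseteq\mathbf P^{\rm ss}$. The induced morphism $\overline M^K_5\to\mathbf P^{\rm ss}/\!\!/G$ is dominant and its source is proper, so it is surjective. Since K-polystable divisors are GIT polystable, every closed orbit of $\mathbf P^{\rm ss}$ lies in $\mathbf P^K$. An invariant open subset containing all closed orbits is the whole space, so $\mathbf P^K=\mathbf P^{\rm ss}$.

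This gives the two isomorphisms of Theorem~\ref{thm:main2}. On both sides, the polystable objects are the closed points of the stack, and the stable objects are the closed points with finite automorphism group. The last assertion now follows from Lemma~\ref{lem:smoothGIT}.
\end{proof}

\section{The Calabi problem for the other families}\label{sec:others}

\subsection{Families No.~4 and No.~7}

\begin{prop}\label{prop:4}
Every smooth member of family No.~4 is K-polystable.
\end{prop}

\begin{proof}
Let $B\subseteq Y=\bP^2\times\bP^2$ be the branch divisor. By \cite{LZ22}, it is enough to show that $(Y,\frac12B)$ is K-polystable.

The smooth Fano threefold $B$ belongs to the Mori--Mukai family 2.6, so it is K-stable \cite{CDF24}. If a K-semistable Fano $n$-fold $Y$ contains a smooth K-semistable divisor $B$ with $-K_Y\sim_\bQ(1+r)B$ and $r>0$, then $(Y,cB)$ is K-semistable for $0\le c\le1-r/n$ \cite{ZZ22}. In our case the range is $0\le c\le7/8$.

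The log Futaki invariant of a normal test configuration of $(Y,-K_Y)$ is an affine function of $c$. If it vanishes at $c=1/2$, then it vanishes identically. As $Y$ is K-polystable, the test configuration then comes from a one-parameter subgroup of $\Aut(Y)$. A computation like \eqref{eq:cm} shows that the log CM line bundle on $|\cO_Y(2,2)|$ has degree $30c(3-2c)^4>0$. So $B$ has Hilbert--Mumford weight zero. But smooth divisors of bidegree $(2,2)$ have finite stabilizers, being K-stable, and they form the complement of a hypersurface \cite{WZ94}. Hence they are GIT stable, and the subgroup is trivial.
\end{proof}

\begin{prop}\label{prop:7}
Every smooth member of family No.~7 is K-polystable.
\end{prop}

\begin{proof}
Smoothness means that the determinant of the pencil of bilinear forms has four simple roots. So we may assume that $X=\{\sum x_iy_i=\sum a_ix_iy_i=0\}$ with $a_0,\dots,a_3$ distinct. A three-dimensional torus acts by $(x_i,y_i)\mapsto(t_ix_i,t_i^{-1}y_i)$. Its rational quotient is given by $z_i=x_iy_i$, and is the line $\{\sum z_i=\sum a_iz_i=0\}\subseteq\bP^3$.

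The involution $x\leftrightarrow y$ normalizes the torus and fixes no non-trivial character. The double transpositions of the four points $z_i=0$ are realized by automorphisms of the line, and these have no common fixed point. Each has the form $z_i\mapsto c_iz_{\sigma(i)}$, so it lifts to the normalizer of the torus as $(x_i,y_i)\mapsto(c_ix_{\sigma(i)},y_{\sigma(i)})$.

A Fano manifold with a torus action of complexity one is K\"ahler--Einstein if the normalizer fixes neither a non-trivial character nor a point of the quotient line \cite[Theorem 1.1]{Sus13}. This applies to $X$.
\end{proof}

\subsection{Families No.~8 and No.~10}

In this subsection $q$ denotes the standard quadratic form on $\bC^3$.

\begin{prop}\label{prop:8}
The smooth member of family No.~8 is K-polystable.
\end{prop}

\begin{proof}
A divisor of bidegree $(1,1)$ in $\bP^2\times Q^3$ is smooth exactly when its three linear forms define a line transverse to $Q^3$. Thus
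\[
 X=\{\lambda\cdot x=0,\ q(x)=uv\}\subseteq\bP^2_\lambda\times\bP^4_{x,u,v},
\]
and $-K_X\sim2h_1+2h_2$, where $h_1,h_2$ are now the hyperplane classes of $\bP^2$ and $\bP^4$. The group $\Gamma=\SO(3)\times{\rm O}(2)$ acts on $X$.

The surface $F=\{u=v=0\}\subseteq X$ is isomorphic to $\bP^1\times\bP^1$ with the diagonal action of $\SO(3)$. The classes $h_1$ and $h_2$ restrict to it with bidegrees $(1,1)$ and $(0,2)$. Let $\Delta\subseteq F$ be the diagonal. The only irreducible $\Gamma$-invariant subvarieties of $Q^3$ are $Q^3$ and the conic $u=v=0$. So every irreducible invariant subvariety of $X$ meets $F$, and therefore contains $\Delta$. By Theorem~\ref{thm:equiv}, it suffices to show that $\beta_X(E)>0$ whenever the center of $E$ contains $\Delta$.

We use the method of \cite{AZ22} with the flag $X\supseteq\{u=0\}\supseteq F\supseteq\Delta$, which is smooth along $\Delta$. Filter $H^0(X,-kK_X)$ by the successive vanishing orders $(i,j,l)$ along this flag. The graded pieces for $(i,j)$ with $i+j<2k$ are
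\[
 u^iv^j\cdot H^0\big(F,\,2kh_1+(2k-i-j)h_2\big).
\]
Since $(2h_1+sh_2)^4=16s^3+48s^2$, the averages of $i/k$ and of $j/k$ both tend to
\[
 \frac1{320}\int_0^2(16s^3+48s^2)\,ds=\frac35 .
\]
For a class of bidegree $(2,b)$ on $F$ with $2\le b\le6$, the expected vanishing order along $\Delta$ is
\[
 \frac1{2b}\int_0^2(2-t)(b-t)\,dt=1-\frac2{3b}\le\frac89 .
\]
So the average of $l/k$ is at most $8/9+o(1)$.

Choose a basis of $H^0(X,-kK_X)$ compatible both with this filtration and with $\ord_E$, and let $D_k\sim_\bQ-K_X$ be the associated divisor of basis type. Let $c<9/8$. By inversion of adjunction along the flag, $(X,cD_k)$ is log canonical at the generic point of $\Delta$ for $k\gg0$. As $\ord_E(D_k)\to S_X(E)$, we obtain $A_X(E)\geq\frac98S_X(E)$.
\end{proof}

\begin{prop}\label{prop:10}
The smooth member of family No.~10 is K-polystable.
\end{prop}

\begin{proof}
Write $Q=\{q(x)=q(y)\}\subseteq\bP^5$, so that $X$ is the blow-up of $Q$ along the conic $\{x=0\}$. Let $\Gamma=\SO(3)\times\SO(3)$. Blow up both $\{x=0\}$ and $\{y=0\}$, with exceptional divisors $E_x$ and $E_y$. The divisor of $q(x)$ pulls back to $2E_x+2E_y+D$. It has simple normal crossing support, and its complement is a single $\Gamma$-orbit.

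Let $E$ be a $\Gamma$-invariant prime divisor over $X$, and let $\sigma,\tau,\zeta$ be the values of $\ord_E$ on $E_x,E_y,D$. These are non-negative and not all zero. We have
\[
 A_X(E)=A_Q(E)-2\sigma\geq\sigma+3\tau+\zeta .
\]

Let $\mathcal H_a$ be the space of harmonic polynomials of degree $a$ on $\bC^3$, which has dimension $2a+1$. Then
\[
 H^0(X,-kK_X)=\bigoplus_{a+b+2j=4k,\ b\le2k}q(x)^j\,\mathcal H_a(x)\,\mathcal H_b(y).
\]
The summands are pairwise non-isomorphic irreducible $\Gamma$-modules, so they split the filtration defined by $E$. Viewed as sections of $-kK_X$, their non-zero elements vanish along $E$ to order
\[
 j(2\sigma+2\tau+\zeta)+a\sigma+b\tau-2k\sigma .
\]
Let $\bar a,\bar b,\bar\jmath$ be the limits of the averages of $a/k,b/k,j/k$. Using $\bar a+\bar b+2\bar\jmath=4$, we get
\[
 \beta_X(E)\geq(\bar b-1)\sigma+(\bar a-1)\tau+(1-\bar\jmath)\zeta .
\]
The point $(\bar a,\bar b)$ is the barycenter of the region $\{a\geq0,\ 0\le b\le2,\ a+b\le4\}$ for the measure $ab\,da\,db$. Hence
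\[
 \bar b=\frac{\int_0^2b^2(4-b)^2\,db}{\int_0^2b(4-b)^2\,db}=\frac{64}{55},\qquad
 \bar a=\frac23(4-\bar b)=\frac{104}{55},\qquad \bar\jmath=\frac{26}{55}.
\]
So $\beta_X(E)>0$, and Theorem~\ref{thm:equiv} applies.
\end{proof}

\subsection{End of the classification}

\begin{proof}[Proof of Theorem~\ref{thm:main3}]
We go through the list in Theorem~\ref{thm:class}. Families No.~4, 5, 7, 8 and 10 are covered by Theorem~\ref{thm:main2} and Propositions~\ref{prop:4}--\ref{prop:10}. The fourfolds No.~11, 14, 16 and 18 are homogeneous, as are $\bP^2\times Q^3$, $\bP(T_{\bP^3})$ and $\bP^3\times\bP^3$.

A product of Fano manifolds is K-semistable (resp.\ K-polystable) if and only if its factors are \cite{Zhu20}. All smooth del Pezzo threefolds of degree at most five are K-polystable, while $\Bl_{\rm point}\bP^3$ is K-unstable (see \cite{ACC23}). This settles No.~1, 2, 3, 6, 9 and 17.

In the four remaining cases, let $E$ be the exceptional divisor of the blow-up or the negative section of the $\bP^1$-bundle. Then $A_X(E)=1$, and $S_X(E)$ is as follows:
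\begin{align*}
 \Bl_{\rm line}Q^4&:\quad \frac1{13}\int_1^2(32-8t^3+2t^4)\,dt=\frac{72}{65},\\
 \bP_{Q^3}(\cO\oplus\cO(1))&:\quad \frac{\int_1^22(t-1)t^3\,dt}{\int_1^2t^3\,dt}=\frac{98}{75},\\
 \bP_{\bP^3}(\cO\oplus\cO(2))&:\quad \frac{\int_1^3(t-1)t^3\,dt}{\int_1^3t^3\,dt}=\frac{71}{50},\\
 \Bl_{\rm line}\bP^5&:\quad \frac{\int_1^23(t-1)t^3(2-t)\,dt}{\int_1^2t^3(2-t)\,dt}=\frac{18}{13}.
\end{align*}
All four values exceed one, so these manifolds are K-unstable.
\end{proof}

\section{Further discussion}\label{sec:further}

The members of family No.~4 have volume $192$. For them the bound \eqref{eq:104} drops below $81$, and the proof of Lemma~\ref{lem:cartier} no longer applies.

\begin{problem}
Describe the K-moduli space of family No.~4. How is it related to the GIT quotient of $|\cO_{\bP^2\times\bP^2}(2,2)|$?
\end{problem}

Family No.~5 is the case $r=2$ of the series of divisors of bidegree $(1,2)$ in $\bP^r\times\bP^{r+1}$. These are Fano manifolds of dimension $2r$ and index $r$.

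\begin{problem}
For $r\geq3$, is every smooth divisor of bidegree $(1,2)$ in $\bP^r\times\bP^{r+1}$ K-stable? Does K-stability agree with GIT stability for the singular ones?
\end{problem}

\end{document}
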